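\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}

\begin{document}

\title[Eigenfunctions of the Maryland model]{Eigenfunctions of the Maryland model: existence and two-sided asymptotics for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all couplings, irrational frequencies and phases, we determine the eigenvalues and the generalized eigenvalues of the Maryland model. We also bound every eigenfunction from above and from below by one explicit trigonometric expression.
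\end{abstract}

\maketitle

\section{Introduction}

For $\lambda>0$, $\alpha\in\R\setminus\Q$ and $\theta\notin\frac12+\alpha\Z+\Z$, consider on $\ell^2(\Z)$ the Maryland model
\begin{equation}
(H\phi)(k)=\phi(k+1)+\phi(k-1)+\lambda\tan\pi(\theta+k\alpha)\,\phi(k).
\end{equation}
By a \emph{generalized eigenfunction} we mean a nonzero polynomially bounded solution of $H\phi=E\phi$, $E\in\R$. If there is one, $E$ is a \emph{generalized eigenvalue}. Define $L>0$, $\kappa\in(0,1)$ and $\eta$ by
\[
E=2\cosh L\cos\pi\kappa,\qquad \lambda=2\sinh L\sin\pi\kappa,\qquad \eta=\theta-\tfrac12+\kappa .
\]
Then $L$ is the Lyapunov exponent and $1-\kappa$ is the integrated density of states \cite{GFP}. With $p_n/q_n$ the convergents of $\alpha$ and $\|x\|=\operatorname{dist}(x,\Z)$ for real $x$, put
\[
\beta=\limsup_{n\to\infty}\frac{\ln q_{n+1}}{q_n},\qquad
\delta=\limsup_{n\to\infty}\frac{\ln q_{n+1}+\ln\|q_n(\theta-\frac12)\|}{q_n}.
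\]
One always has $0\le\delta\le\beta$ \cite[Section 5]{HJY}.

The model goes back to Grempel, Fishman and Prange \cite{GFP}, and localization for Diophantine frequencies was established in \cite{FP,Si}. Jitomirskaya and Liu \cite{JL1} showed that the spectrum is pure point where $L>\delta$ and singular continuous where $L<\delta$. Jitomirskaya and Yang \cite{JY} proved by a Green's function argument that for $\beta=0$ all solutions of at most linear growth decay exponentially. Han, Jitomirskaya and Yang \cite{HJY} carried that argument to the whole region $L>\delta$. They obtained $|\phi(k)|\le e^{-(L-\delta-\epsilon)|k|}$ for large $|k|$, together with finer upper bounds at each scale. For localization with general monotone potentials see \cite{JK}.

These papers leave three questions open. The first, raised in \cite{JY,HJY}, is to find the actual asymptotics and the hierarchical structure of the eigenfunctions, as was done for the almost Mathieu operator in \cite{JL2}. A sequel on this subject is announced in \cite{HJY}; to our knowledge it has not appeared. The second is to decide when a transition energy, where $L=\delta$, is an eigenvalue. The third, posed in \cite{JL1}, is to describe the generalized eigenvalues arithmetically. We address all three, starting with the second.

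\begin{thm}\label{eigen}
$E$ is an eigenvalue of $H$ if and only if $\eta\in\alpha\Z+\Z$ and
\begin{equation}\label{sum}
\sum_n\Big(e^{-Lq_n}\frac{q_{n+1}}{q_n}\,\|q_n(\theta-\tfrac12)\|\Big)^2<\infty .
\end{equation}
\end{thm}

Given an eigenvalue, we can therefore shift the origin of $\Z$ so that $\eta\in\Z$. Set
\[
\rho(y)=e^{-L}\frac{\sin\pi(y-\kappa)}{\sin\pi y},\qquad
w_k=\prod_{j=1}^k\rho(j\alpha),\qquad w_{-k-1}=\prod_{j=1}^k\rho(-j\alpha)\qquad(k\ge0).
\]
Note that $|\rho(j\alpha)|=e^{-L}|\cos\pi(\theta+j\alpha)|/|\sin\pi j\alpha|\neq0$. Call two integers \emph{opposite} if exactly one of them is negative, and let
\[
\cF(k)=|w_k|\sup_{l\text{ opposite to }k}\frac{w_l^2}{\|(k-l)\alpha\|},\qquad
\Phi(k)=\begin{pmatrix}\phi(k)\\ \phi(k+1)\end{pmatrix}.
\]
The following is the main theorem.

\begin{thm}\label{main}
Let $E$ be any eigenvalue of $H$, with the origin chosen so that $\eta\in\Z$. Its eigenfunction is
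\begin{equation}\label{series}
\phi(k)=\sum_{j\ge\max(0,-k)}w_{k+j}\,w_{-j-1},
\end{equation}
and there is a constant $C$ such that for all $k\in\Z$
\begin{equation}\label{twosided}
C^{-1}R_k^{-3}\,\cF(k)\le\|\Phi(k)\|\le CR_k^3\,\cF(k),\qquad R_k=1+|k|+|\ln\cF(k)|.
\end{equation}
If $L>\beta$, then \eqref{twosided} also holds with $R_k=1+|k|$.
\end{thm}

\begin{rem}
The cases $\beta=\infty$ and $L=\delta$ are included. Since $|w_k|\le\cF(k)\le C$, the error in \eqref{twosided} is a power of $|k|$ for every $\alpha$ as soon as $|\cos\pi(\theta+j\alpha)|\ge\exp(-|j|^C)$ for large $|j|$. In the setting of \cite{JY} it is a power of $|k|$ for every phase. For comparison, the almost Mathieu asymptotics of \cite{JL2} have error $e^{\epsilon|k|}$.
\end{rem}

Next, the eigenfunction reproduces its own profile at the resonant sites, uniformly in their depth in the continued fraction hierarchy. Fix $0<\gamma<L-\delta$. Let $\mathcal M_n$ be the set of finite sums $m=\sum_{j\ge n}\ell_jq_j$ with integer digits $0\le\ell_j\le q_{j+1}/(20q_j)$, $\ell_n\ge1$, whose partial sums $M_j=\sum_{n\le j'<j}\ell_{j'}q_{j'}$ satisfy $|w_{M_j}|\ge e^{-\gamma q_j/2}$ for all $j>n$.

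\begin{thm}\label{hier}
Let $L>\delta$, $\eta\in\Z$, and let $\phi$ be given by \eqref{series}. For any $\epsilon,s_0>0$ and all large $n$,
\[
|w_m^{-1}\phi(m+s)-\phi(s)|<\epsilon\qquad\text{for all }m\in\mathcal M_n,\ s\ge-s_0 .
\]
\end{thm}

Finally, let $E$ be arbitrary again. Let $m_n$ be an integer minimizing $\|\eta+m\alpha\|$ over $|m|<q_n/2$, and put $b_n=(m_n-m_{n+1})/q_n$. Define
\begin{gather*}
\tau_k=-\frac{e^{-Lk}\sin\pi k\kappa}{k\sin\pi k\alpha},\qquad
\chi_n(x)=2\sum_{1\le\ell<q_{n+1}/q_n}\tau_{\ell q_n}\sin2\pi\ell x,\\
\cJ_n(b)=\int_0^1e^{i\chi_n(x)-2\pi ibx}\,dx\qquad(b\in\Z).
\end{gather*}

\begin{thm}\label{general}
$E$ is a generalized eigenvalue if and only if there is $p>0$ such that for all large $n$
\begin{equation}\label{digit}
b_n\in\Z\qquad\text{and}\qquad|\cJ_n(b_n+\ell)|\le|\ell q_n|^p\,|\cJ_n(b_n)|\quad\text{for all }\ell\in\Z\setminus\{0\}.
\end{equation}
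The generalized eigenfunction is unique up to a constant factor. If $L>\delta$, it decays exponentially.
\end{thm}

The last assertion recovers the localization theorems of \cite{JY,HJY}.

\begin{rem}
Take $E=\theta=0$, so that $\kappa=\frac12$ and $\eta=0$, and choose $\alpha$ with all $q_n$ odd. If $q_{n+1}\asymp n^{-s}q_ne^{Lq_n}$, then $L=\delta$, and $0$ is an eigenvalue exactly when $s>\frac12$. Thus $\delta$ does not decide what happens at the transition.

Nor can special functions be avoided in \eqref{digit}. By Lemma \ref{small} below, $\cJ_n(b)$ equals the Bessel function $J_b(2\tau_{q_n})$ up to $O(|\tau_{q_n}|e^{-Lq_n})$. If $q_{n+1}=\frac\pi2zq_ne^{Lq_n}+O(q_n)$ with $z>0$, then $2|\tau_{q_n}|=z+O(e^{-Lq_n})$. So in this case $0$ is a generalized eigenvalue exactly when $J_0(z)\ne0$.
\end{rem}

We do not claim that the exponent $3$ in \eqref{twosided} is optimal. For generalized eigenfunctions outside $\ell^2$ we obtain a product formula, \eqref{riesz}, but no analogue of \eqref{twosided}.

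Our starting point is the cohomological equation of \cite{GFP,FP,Si}. We solve it in distributions by means of Riesz products, which gives Theorems \ref{eigen} and \ref{general}. A square summability dichotomy related to Theorem \ref{eigen} is known for special flows over rotations \cite{FW}. The $q$-binomial theorem then yields \eqref{series}, and the difficulty is to rule out cancellation in that series. For this we show that $\Phi$ solves a linear system with a kernel of the type studied by Borodin \cite{Bo} in connection with the discrete Bessel kernel. The discrete Riemann--Hilbert formalism of \cite[Sections 4 and 6]{Bo}, credited there in its general form to Deift, lets us discard all nonresonant sites at a polynomial cost.

\section{Preliminaries}

Constants $C,c>0$ may depend on $\lambda,\alpha,\theta,E,p,\gamma$ and the solution under consideration, but not on the scale $n$ or the site. The index $n$ is assumed large unless stated otherwise. We write $\e(x)=e^{2\pi ix}$ and $a=e^{-L+i\pi\kappa}$, so that $a+a^{-1}=E-i\lambda$.

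\subsection{Rational approximations}
Let $\sigma_n=\|q_n\alpha\|$. Recall that $q_{n+2}\ge2q_n$ and, whenever $q_{n+1}\geq2$,
\begin{equation}\label{cf1}
\frac1{2q_{n+1}}\le\sigma_n\le\frac1{q_{n+1}},\qquad\|k\alpha\|\ge\sigma_n\quad\text{for }0<|k|<q_{n+1}.
\end{equation}
In particular $\|\ell q_n\alpha\|=|\ell|\sigma_n$ for $|\ell|\le q_{n+1}/2$. Comparing $\alpha$ with $p_n/q_n$ gives
\begin{equation}\label{cf2}
\|k\alpha\|\ge\frac1{2q_n}\qquad\text{if }|k|\le q_{n+1}/2\text{ and }q_n\nmid k.
\end{equation}

\subsection{The cohomological equation}
We denote the Fourier coefficients of a distribution $u$ on $\R/\Z$ by $u[k]$, and use the Banach algebra norm $\|u\|_*=\sum_k|u[k]|e^{L|k|/4}$. Let $\hat\phi(x)=\sum\phi(k)\e(kx)$ and $D(x)=(1-\bar a\e(x))(1-\bar a\e(-x))$. Note that $\|D^{\pm1}\|_*<\infty$.

With $z_k=\e(\theta-\frac12+k\alpha)$ we have $\tan\pi(\theta+k\alpha)=i(1+z_k)/(1-z_k)$. So, writing $\Delta\phi(k)=\phi(k+1)+\phi(k-1)$, the equation $H\phi=E\phi$ reads
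\[
(\Delta-E+i\lambda)\phi=z\,(\Delta-E-i\lambda)\phi .
\]
The operators in parentheses have symbols $-\overline D/a$ and $-D/\bar a$. In terms of $u(x)=(D\hat\phi)(x+\frac\alpha2)$ we get
\begin{equation}\label{coh}
\e(\eta)\,u(x+\tfrac\alpha2)=e^{-i\psi(x)}u(x-\tfrac\alpha2),\qquad
\psi(x)=4\sum_{k\ge1}\frac{e^{-Lk}\sin\pi k\kappa}{k}\cos2\pi kx,
\end{equation}
because $\overline D/D=e^{-i\psi}$. Generalized eigenfunctions correspond to nonzero distributions solving \eqref{coh}, and eigenfunctions to those in $L^2$.

Let $\psi_n$ be the part of $\psi$ with $k<q_n$, and let $h_n(x)=2\sum_{1\le k<q_n}\tau_k\sin2\pi kx$. Then
\begin{equation}\label{hn}
h_n(x+\tfrac\alpha2)-h_n(x-\tfrac\alpha2)=-\psi_n(x),\qquad\|\psi-\psi_n\|_*\le Ce^{-3Lq_n/4}.
\end{equation}

\subsection{Small denominators}
Put
\begin{equation}\label{tn}
t_n=|\tau_{q_n}|\asymp e^{-Lq_n}\frac{q_{n+1}}{q_n}\|q_n\kappa\|,\qquad
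\cS=\{n:\ q_{n+1}\ge\max(e^{Lq_n/2},3q_n^2)\}.
\end{equation}
For $n\notin\cS$ we have $t_n\le Ce^{-Lq_n/2}$.

\begin{lemma}\label{small}
We have $\sum_{k<q_n}|\tau_k|e^{Lk/4}=o(q_n)$. For $q_n\le k<q_{n+1}$,
\[
|\tau_k|\le2e^{-Lk}\quad\text{if }q_n\nmid k,\qquad|\tau_k|\le e^{-L(k-q_n)}t_n\quad\text{if }q_n\mid k.
\]
\end{lemma}

\begin{proof}
By \eqref{cf1}, $|\tau_k|/q_n\le e^{-Lk}$ for $k<q_n$, so the first claim follows by dominated convergence. If $q_n\nmid k$, then $\|k\alpha\|\ge1/(4k)$, by \eqref{cf2} for $k\le q_{n+1}/2$ and by \eqref{cf1} otherwise. If $k=\ell q_n$, use $|\sin\pi k\kappa|\le\ell|\sin\pi q_n\kappa|$ and $|\sin\pi k\alpha|\ge|\sin\pi q_n\alpha|$.
\end{proof}

Consequently $\|e^{\pm ih_n}\|_*\le e^{o(q_n)}$, $\|e^{i\chi_n(q_n\cdot)}\|_*\le e^{o(q_{n+1})}$, and
\begin{equation}\label{step}
h_{n+1}(x)-h_n(x)=\chi_n(q_nx)+\varepsilon_n(x),\qquad\|\varepsilon_n\|_*\le Ce^{-3Lq_n/4}.
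\end{equation}

\subsection{The coefficients $\cJ_n$}
Since $\chi_n$ is real and odd, $\cJ_n(b)$ is real and $\sum_b\cJ_n(b)^2=1$. Lemma \ref{small} gives $\sum_\ell|\tau_{\ell q_n}|e^\ell\le Ct_n$ for the coefficients of $\chi_n$. Expanding the exponential, we obtain
\begin{equation}\label{Jdecay}
|\cJ_n(0)-1|+\sum_{b\ne0}|\cJ_n(b)|e^{|b|}\le e^{Ct_n}-1 .
\end{equation}

\begin{lemma}\label{bessel}
\begin{enumerate}
\item[(a)] $1-\cJ_n(b)^2\ge c\min(1,t_n^2)$ for every $b$.
\item[(b)] If \eqref{digit} holds, then $|b_n|\le C(t_n+\ln q_n)$ and $|\cJ_n(b_n)|\ge q_{n+1}^{-C}$. If also $t_n\le Ce^{-cq_n}$, then $b_n=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $X,X'$ be independent random integers with law $\cJ_n(\cdot)^2$. By Parseval's identity, $\mathbb EX=0$,
\[
\mathbb EX^2=\frac1{(2\pi)^2}\int(\chi_n')^2\ge2t_n^2,\qquad
\mathbb EX^4=\frac1{(2\pi)^4}\int\big((\chi_n'')^2+(\chi_n')^4\big)\le C(t_n^2+t_n^4).
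\]
Now use $(\mathbb E(X-X')^2)^2\le\mathbb P(X\ne X')\,\mathbb E(X-X')^4$ and $\mathbb P(X\ne X')\le2(1-\cJ_n(b)^2)$.

(b) By \eqref{Jdecay} and $\sum\cJ_n(b)^2=1$, some $|b|\le C(1+t_n)$ has $|\cJ_n(b)|\ge c/(1+t_n)$. Hence \eqref{digit} and \eqref{Jdecay} give
\[
\big(q_n(1+t_n+|b_n|)\big)^{-C}\le|\cJ_n(b_n)|\le e^{Ct_n-|b_n|}.
\]
As $t_n\le q_{n+1}$, both bounds follow. If $t_n\le Ce^{-cq_n}$ and $b_n\ne0$, the choice $\ell=-b_n$ gives $\frac12\le|b_nq_n|^p\,Ct_ne^{-|b_n|}$, which fails for large $n$.
\end{proof}

\subsection{Trigonometric products}
Put $f_j=w_j$, $g_j=w_{-j-1}$ for $j\ge0$, and $f_j=g_j=0$ for $j<0$. Consider the formal power series $F=\sum f_j\zeta^j$, $G=\sum g_j\zeta^j$ and $T=\sum_{k\ge1}\tau_k\zeta^k$. The $q$-binomial theorem \cite[Section 1.3]{GR}, with base $\omega=\e(\alpha)$, takes the form
\begin{equation}\label{qbin}
(1-\bar a\zeta)F(\zeta)=e^{T(\e(-\alpha/2)\zeta)},\qquad(1-\bar a\zeta)G(\zeta)=e^{-T(\e(\alpha/2)\zeta)}.
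\end{equation}
Indeed, $\rho(k\alpha)=(a-\bar a\omega^k)/(1-\omega^k)$, so $F$ is determined by $F(0)=1$ and $(1-a\zeta)F(\zeta)=(1-\bar a\omega\zeta)F(\omega\zeta)$. The series given by \eqref{qbin} satisfies this equation because
\[
T(\e(\tfrac\alpha2)\zeta)-T(\e(-\tfrac\alpha2)\zeta)=-\sum_{k\ge1}\frac{a^k-\bar a^k}k\zeta^k=\ln\frac{1-a\zeta}{1-\bar a\zeta}.
\]
For $G$, replace $\alpha$ by $-\alpha$.

Let $K(y)=(\operatorname{Im}a)(\cot\pi y+i)$. Then $\rho=a-K$, and $K(y)\to0$ as $\operatorname{Im}y\to+\infty$. For real $y$ we have $\overline{K(y)}=-K(-y)$ and $|K(y)|=\operatorname{Im}a/|\sin\pi y|\asymp\|y\|^{-1}$. For $s\ge0$,
\begin{align}
\prod_{j=1}^s\rho(y+j\alpha)&=a^s-\sum_{l<0}w_l\,f_{s+l}\,K(y-l\alpha),\label{pf1}\\
\prod_{j=0}^{s-1}\rho(y-j\alpha)&=a^s-\sum_{l\ge0}w_l\,g_{s-1-l}\,K(y-l\alpha).\label{pf2}
\end{align}
This follows from Liouville's theorem: the two sides are periodic, have the same simple poles and residues, are bounded as $|\operatorname{Im}y|\to\infty$, and agree at $+i\infty$.

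Define the anti-Hermitian matrix
\[
\cL(j,l)=\begin{cases}w_jw_lK((j-l)\alpha)&\text{if $j,l$ are opposite},\\0&\text{otherwise}.\end{cases}
\]
Let $\tilde f_j=f_j-\bar af_{j-1}$ and $\tilde g_j=g_j-\bar ag_{j-1}$ be the coefficients of the two series in \eqref{qbin}.

\begin{lemma}\label{hook}
If $|j-l|=d$, then $|\cL(j,l)|\le\sum_{s=0}^d|\tilde f_s\tilde g_{d-s}|$.
\end{lemma}

\begin{proof}
We may assume $j\ge0>l$. For $s\ge1$ we have $|\tilde f_s|=|f_{s-1}K(s\alpha)|$ and $|\tilde g_s|=|g_{s-1}K(s\alpha)|$. Using $\cot x+\cot y=\sin(x+y)/(\sin x\sin y)$, we get
\[
|K(d\alpha)|\,|f_sg_{d-s-1}-f_{s-1}g_{d-s}|=|\tilde f_s\tilde g_{d-s}|,\qquad0\le s<d .
\]
Over $0\le s\le j$ the differences on the left telescope to $f_jg_{d-j-1}=w_jw_l$.
\end{proof}

\section{Key lemmas}

\subsection{Generalized eigenfunctions at the scale $q_n$}

\begin{lemma}\label{scale}
Let $u\ne0$ be a distribution solving \eqref{coh}. Put $u_n=e^{-ih_n}u$ and $A_n=u_n[m_n]$. Then
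\[
|u_n[k]|\le(q_n+|k|)^C,\qquad|A_n|\ge c,\qquad m_n=o(q_n),\qquad\|\eta+m_n\alpha\|\le e^{-cq_n}.
\]
Moreover, if $\|B_n\|_*\le e^{o(q_n)}$, then
\begin{equation}\label{onemode}
(B_nu_n)[k]=A_nB_n[k-m_n]+O(e^{-cq_n})\qquad\text{for }|k|\le q_n/3 .
\end{equation}
\end{lemma}

\begin{proof}
The $j$th coefficient of $e^{\pm ih_n}$ is bounded by $\min(1,e^{o(q_n)-L|j|/4})$. This gives the bound on $u_n[k]$. By \eqref{hn}, $u_n$ solves \eqref{coh} with $\psi-\psi_n$ in place of $\psi$. Taking Fourier coefficients,
\begin{equation}\label{divisor}
\|\eta+k\alpha\|\,|u_n[k]|\le e^{-Lq_n/2}\qquad\text{for }|k|\le q_n .
\end{equation}
If $|k|<q_n/2$ and $k\ne m_n$, then $\|\eta+k\alpha\|\ge1/(4q_n)$ by \eqref{cf1}, so $|u_n[k]|\le e^{-cq_n}$. In the convolution $\sum_jB_n[k-j]u_n[j]$, the terms with $|j|\ge q_n/2$ have $|k-j|\ge|j|/3$. This proves \eqref{onemode}.

Fix $k_0$ with $u[k_0]\ne0$ and take $B_n=e^{ih_n}$. Then
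\[
c\le|A_n|\min\big(1,e^{o(q_n)-L|k_0-m_n|/4}\big).
\]
Hence $|A_n|\ge c$ and, since $|A_n|\le q_n^C$, also $m_n=o(q_n)$. The remaining claim is \eqref{divisor} with $k=m_n$.
\end{proof}

\subsection{Upper bounds on the products}
In the rest of this section we assume
\begin{equation}\label{H}
\eta\in\Z,\qquad\sum_nt_n^2<\infty,
\end{equation}
and write $q=q_n$, $Q=q_{n+1}$, $I=[-Q/4,Q/4]\cap\Z$. Let $F^*,G^*$ be defined by \eqref{qbin} with $T$ truncated to $k<Q$. By Lemma \ref{small}, their coefficients satisfy
\begin{equation}\label{star}
f_j^*=f_j,\quad g_j^*=g_j\quad(j<Q),\qquad|f_j^*|+|g_j^*|\le e^{o(Q)-Lj/4}\quad(j\ge0).
\end{equation}

\begin{lemma}\label{bounds}
\begin{enumerate}
\item[(a)] $w\in\ell^2(\Z)$ and $|\cL(j,l)|\le C$. In particular $\cF$ is bounded.
\item[(b)] There is $C_0$ such that for every $M>0$ and $n\ge n(M)$ we have $|\cL(j,l)|\le C_0e^{-M|j-l|/q}$ whenever $|j-l|<Q$.
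\item[(c)] For each $l<0$, either $|w_l|\le e^{-cQ}$, or there is a negative $l'\in I$ with $|w_l|\le C|w_{l'}|$ and $\|(l-l')\alpha\|<1/(4Q)$.
\item[(d)] If $0<\gamma<L-\delta$, then $\tau_k$ and $w_k$ are $O(e^{-\gamma|k|})$, and $|\cL(j,l)|\le Ce^{-\gamma|j-l|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that for every finite set $N$ of positive integers and $1\le r\le e^{L/4}$,
\begin{equation}\label{L2}
\int_0^1\Big|\exp\Big(\pm\sum_{k\in N}\tau_kr^k\e(kx)\Big)\Big|^2dx\le C\exp\Big(2\sum_{q_j\in N}t_j^2r^{2q_j}\Big).
\end{equation}
As $t_n$ is bounded, Lemma \ref{small} shows that the sum of $|\tau_k|e^{Lk/4}$ over $k\notin\{q_j:j\in\cS\}$ converges. These $k$ thus contribute a bounded factor. Each other $k=q_j$ contributes
\[
e^{s_j\cos2\pi q_jx}\le\cosh s_j+\sinh s_j\cos2\pi q_jx,\qquad|s_j|=2t_jr^{q_j}.
\]
Successive frequencies here have ratio at least $3$. So the product of the right sides has integral $\prod\cosh s_j\le\exp(\sum s_j^2/2)$, and \eqref{L2} follows.

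(a) Take $r=1$ and let $N$ exhaust the positive integers. We get $\tilde f,\tilde g\in\ell^2$, hence $w\in\ell^2$. Now apply Lemma \ref{hook} and the Cauchy--Schwarz inequality.

(b) Take $N=[1,Q)$ and $r=e^{M/q}$. By dominated convergence, $\sum_{j\le n}t_j^2e^{2Mq_j/q_n}\to\sum_j t_j^2$. Thus for $n\ge n(M)$ the sum $\sum_{j<Q}(|\tilde f_j|^2+|\tilde g_j|^2)e^{2Mj/q}$ is bounded by a constant independent of $M$. Conclude as in (a).

(c) Write $G=G^*\Gamma$, where
\[
\Gamma(\zeta)=\sum_j\Gamma_j\zeta^j=\exp\Big(-\sum_{k\ge Q}\tau_k\e(\tfrac{k\alpha}2)\zeta^k\Big).
\]
By \eqref{L2}, $|\Gamma_j|\le C$. The identity $\Gamma(\zeta)=\Gamma(\bar\omega\zeta)\exp\sum_{k\ge Q}(a^k-\bar a^k)\zeta^k/k$ then gives $\|j\alpha\|\,|\Gamma_j|\le Ce^{-LQ}$. So in $g_j=\sum_{j'}g_{j'}^*\Gamma_{j-j'}$ the terms with $j'>Q/4-1$ or $\|(j-j')\alpha\|\ge1/(4Q)$ add up to $O(e^{-cQ})$, by \eqref{star}. By \eqref{cf1} at most one term remains. Take $j=-l-1$ and $l'=-j'-1$.

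(d) Since $\eta\in\Z$, we have $\|q_n\kappa\|=\|q_n(\theta-\frac12)\|$. By \eqref{tn}, Lemma \ref{small} and $\delta\ge0$, the series $T$ converges for $|\zeta|<e^{L-\delta}$. Apply \eqref{qbin} and Lemma \ref{hook}.
\end{proof}

\subsection{A linear system for the eigenfunction}
Let $e_1,e_2$ be the standard basis of $\mathbb C^2$. For a finite set $J\subset\Z$ define $U^J:J\to\mathbb C^2$ by
\begin{equation}\label{system}
U^J(j)+\sum_{l\in J}\cL(j,l)U^J(l)=\begin{cases}w_je_1,&j\ge0,\\w_je_2,&j<0.\end{cases}
\end{equation}
Since $\cL$ is anti-Hermitian, the restriction of $1+\cL$ to $J$ has an inverse of norm at most $1$. So $U^J$ is well defined and $\|U^J\|_{\ell^2}\le\|w\|_{\ell^2}$.

\begin{lemma}\label{linear}
The series \eqref{series} is an eigenfunction. There are a fixed invertible matrix $V$ and numbers $A_n\to1$ such that
\[
\Phi(k)=A_{n+1}VU^I(k)+O(e^{-cQ})\qquad\text{for }k\in I .
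\]
The first column of $V$ is $G(a)(1,a)^T$. If $L>\delta$, then $A_{n+1}=1+O(e^{-cQ})$, $\phi$ decays exponentially, and for all $k,s\ge0$
\begin{equation}\label{exact}
\phi(k+s)=w_k\Big(a^sG(a)-\sum_{l<0}w_lK((k-l)\alpha)\,\phi(l+s)\Big).
\end{equation}
\end{lemma}

We postpone the proof to Section \ref{Slinear}.

\subsection{Nonresonant sites}
Fix $0\le k\le Q/4$ and let $J=\{j\in I:\ j\equiv k \bmod q\}$. By \eqref{cf2},
\begin{equation}\label{sep}
|K((j-l)\alpha)|\le q\qquad\text{for }j\in J,\ l\in I\setminus J .
\end{equation}

\begin{lemma}\label{remove}
$cq^{-2}\|U^J(k)\|\le\|U^I(k)\|\le Cq^2\|U^J(k)\|$.
\end{lemma}

This is proved in Section \ref{Sremove}.

\subsection{Resonant sites}
With the same $k$ and $J$, let
\[
\nu=\sum_{l\in J,\ l<0}w_l^2\,|K((k-l)\alpha)| .
\]

\begin{lemma}\label{resonant}
$\|U^J(k)\|\asymp|w_k|(1+\nu)$.
\end{lemma}

\begin{proof}
Let $J_+$ and $J_-$ be the nonnegative and negative parts of $J$. Write $U^J(j)=w_j(x_j,y_j)^T$. For $j\in J_+$, $l\in J_-$ put $S_{jl}=w_l^2K((j-l)\alpha)$ and $S'_{lj}=w_j^2K((l-j)\alpha)$. For the restrictions of $x,y$ to $J_\pm$, the system \eqref{system} gives
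\[
x_+=\mathbf 1+SS'x_+,\qquad y_-=\mathbf 1+S'Sy_-,\qquad y_+=-Sy_-,
\]
where $\mathbf 1=(1,\dots,1)^T$. There are at most $\ell$ pairs $(j,l)\in J_+\times J_-$ with $j-l=\ell q$, and for them $|K(\ell q\alpha)|\le|K(q\alpha)|\le\ell|K(\ell q\alpha)|$. Hence the $\ell^\infty$ operator norms satisfy
\[
\|S\|\,\|S'\|\le\sum_{j\in J_+,\,l\in J_-}w_j^2w_l^2|K(q\alpha)|^2\le C_0^2\sum_{\ell\ge1}\ell^3e^{-2M\ell}\le\frac1{10},
\]
by Lemma \ref{bounds}(b) with a large fixed $M$. Therefore $|x_k-1|\le\frac19$, and $|y_l-1|\le\frac19$ on $J_-$.

For $k-l=\ell q$ we have $(k-l)\alpha\equiv\ell(q\alpha-p_n)$ modulo $1$. These numbers have one sign and modulus at most $1/(2q)$. So, up to a common sign, all $S_{kl}$ have argument at most $\pi/(2q)$ in modulus. It follows that $\nu/2\le|y_k|\le2\nu$.
\end{proof}

\section{Proof of Theorems \ref{general} and \ref{eigen}}

\subsection{Necessity of \eqref{digit} and uniqueness}
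Let $u\ne0$ solve \eqref{coh}. By \eqref{step},
\[
v:=e^{i\chi_n(q_nx)}u_{n+1}=e^{-i\varepsilon_n}u_n .
\]
The second expression gives $|v[k]|\le(q_n+|k|)^C$ and $v[m_n]=A_n+O(e^{-cq_n})$. The first one and \eqref{onemode} give
\[
v[k]=A_{n+1}\cJ_n\Big(\frac{k-m_{n+1}}{q_n}\Big)+O(e^{-cq_{n+1}}),\qquad|k|\le q_{n+1}/3,
\]
where $\cJ_n$ is extended by zero to nonintegers. Take $k=m_n$. Since $|A_n|\ge c$, we obtain $b_n\in\Z$ and
\begin{equation}\label{ratio}
A_{n+1}\cJ_n(b_n)=A_n\big(1+O(e^{-cq_n})\big).
\end{equation}
Next, $|A_{n+1}\cJ_n(b_n+\ell)|\le|\ell q_n|^C$ for all $\ell\ne0$. For $|\ell|q_n\le q_{n+1}/4$ this follows by taking $k=m_n+\ell q_n$. For larger $|\ell|$ it follows from $|A_{n+1}|\le q_{n+1}^C$ and $|\cJ_n|\le1$. Dividing by \eqref{ratio} proves \eqref{digit}.

If $u'$ is a second solution, apply \eqref{onemode} with $B_n=e^{ih_n}$ to both. For fixed $k,l$ we get $u[k]u'[l]-u[l]u'[k]=O(e^{-cq_n})$. Letting $n\to\infty$ shows that $u$ and $u'$ are proportional.

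\subsection{Sufficiency of \eqref{digit}}
Suppose \eqref{digit} holds for $n\ge n_0$, with $n_0$ large. Let
\[
P_n(x)=\frac{\e(-b_nq_nx)\,e^{i\chi_n(q_nx)}}{\cJ_n(b_n)},\qquad\Pi_n=\prod_{n_0\le j<n}P_j .
\]
The coefficients of $P_n$ vanish off $q_n\Z$, $P_n[0]=1$, and $|P_n[\ell q_n]|\le|\ell q_n|^p$ for $\ell\neq0$.

By Lemma \ref{bessel}(b), for $n\notin\cS$ we have $b_n=0$ and $\cJ_n(0)=1+O(e^{-cq_n})$. For $n\in\cS$ we have $b_nq_n=o(q_{n+1})$ and $|\cJ_n(b_n)|\ge q_{n+1}^{-C}$. So $0\le\ln\|P_n\|_*=o(q_{n+1})$. Since $\ln q_{n+1}$ at least doubles along $\cS$, we get, uniformly in $n_0$,
\[
\|\Pi_n\|_*\le e^{o(q_n)},\qquad\|\Pi_n\|_{L^\infty}=\prod_{n_0\le j<n}|\cJ_j(b_j)|^{-1}\le q_n^C .
\]
Now consider
\[
\Pi_{n+1}[k]-\Pi_n[k]=\sum_{\ell\ne0}P_n[\ell q_n]\,\Pi_n[k-\ell q_n].
\]
The terms with $|k-\ell q_n|\ge q_n/2$ contribute at most $C(1+|k|)^pe^{-cq_n}$. There is at most one other term. It occurs only if $|k|>q_n/2$, and is bounded by $|2k|^pq_n^C\le q_n^{-1}|2k|^{p+C+1}$. These bounds are summable in $n$. So $\Pi_n$ converges in distributions, and the limit has mean $1+O(e^{-cq_{n_0}})\ne0$. Hence
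\begin{equation}\label{riesz}
u=\e(m_{n_0}x)\exp\Big(ih_{n_0}+i\sum_{n\ge n_0}\varepsilon_n\Big)\prod_{n\ge n_0}P_n
\end{equation}
is a nonzero distribution. It is a limit of constant multiples of $\e(m_nx)e^{ih_n}$. By \eqref{hn} these solve \eqref{coh} with $(\eta,\psi)$ replaced by $(-m_n\alpha,\psi_n)$. Since $\|\eta+m_n\alpha\|\to0$ and $\|\psi-\psi_n\|_*\to0$, the limit $u$ solves \eqref{coh}.

\subsection{The region $L>\delta$}
Let $E$ be a generalized eigenvalue with $L>\delta$. By Lemma \ref{scale},
\[
\|q_n\kappa\|\le\|q_n(\theta-\tfrac12)\|+\frac{|m_{n+1}|}{q_{n+1}}+q_ne^{-cq_{n+1}},\qquad|m_{n+1}|\le(1+|b_n|)q_n .
\]
So $t_n\le Ce^{-cq_n}(1+|b_n|)$ by \eqref{tn}. Lemma \ref{bessel}(b) now gives first $t_n\le Ce^{-cq_n}$ and then $b_n=0$. Thus $m_n$ is eventually a constant $m$, and $\eta+m\alpha\in\Z$. By Lemma \ref{small}, $\tau_k$ decays exponentially, so $h=\lim h_n$ is analytic. By uniqueness $u$ is a multiple of $\e(mx)e^{ih}$, and $\phi$ decays exponentially. This completes the proof of Theorem \ref{general}. \qed

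\subsection{Eigenvalues}
If $\eta+m\alpha\in\Z$, then $\|q_n\kappa\|$ and $\|q_n(\theta-\frac12)\|$ differ by at most $|m|/q_{n+1}$. In that case \eqref{sum} is equivalent to $\sum t_n^2<\infty$, by \eqref{tn}.

Suppose $\eta+m\alpha\in\Z$ and $\sum t_n^2<\infty$. By Lemma \ref{small}, $h_n$ converges in $L^2$ to a real function $h$. Then $\e(mx)e^{ih}\in L^2$ solves \eqref{coh}.

Conversely, let $0\ne u\in L^2$ solve \eqref{coh}. Then $c\le|A_n|\le\|u\|_{L^2}$. So \eqref{ratio} gives $\prod_{n\geq n_0}|\cJ_n(b_n)|>0$, and therefore $\sum(1-\cJ_n(b_n)^2)<\infty$. By Lemma \ref{bessel}(a), $\sum t_n^2<\infty$. Since $|\cJ_n(b_n)|\to1$ and $t_n\to0$, \eqref{Jdecay} forces $b_n=0$ for large $n$. Thus $m_n$ is eventually constant and $\eta\in\alpha\Z+\Z$. Theorem \ref{eigen} is proved. \qed

\section{Proof of Theorems \ref{main} and \ref{hier}}

By Theorem \ref{eigen}, \eqref{H} holds in both theorems. Formula \eqref{series} is part of Lemma \ref{linear}.

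\subsection{The two-sided bound}
Replacing $\alpha$ by $-\alpha$ exchanges the sites $k$ and $-k-1$ in $w$, $\cF$ and $\|\Phi\|$. Also $\Phi$ never vanishes. So it suffices to treat large $k>0$.

Let $R=R_k$, and choose $n$ with $q=q_n\le C_1R<q_{n+1}=Q$. Here $C_1\ge4$ is a constant so large that all error terms $e^{-cQ}$ below are at most $e^{-2R}\le e^{-R}\cF(k)$. Put $W=|w_k|(1+\nu)$. By Lemmas \ref{remove} and \ref{resonant},
\begin{equation}\label{UW}
cq^{-2}W\le\|U^I(k)\|\le Cq^2W .
\end{equation}
In view of Lemma \ref{linear}, it remains to prove
\begin{equation}\label{WF}
cq^{-1}\cF(k)\le W\le CR\,\cF(k).
\end{equation}

Taking $l=-1$ in the definition of $\cF$ shows $|w_k|\le\cF(k)$. In the sum $|w_k|\nu=\sum_{l\in J}|\cL(k,l)w_l|$ every term is at most $C\cF(k)$. By Lemma \ref{bounds}(b) with $M=1$, the terms with $k-l>Rq$ add up to at most $Ce^{-R}\le C\cF(k)$. At most $R$ other terms are nonzero. This gives the upper bound in \eqref{WF}.

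For the lower bound put $X_l=|w_k|w_l^2/\|(k-l)\alpha\|$ for $l<0$. If $l\in J$, then $X_l\le CW$. If $l\in I\setminus J$, then $X_l\le Cq|w_k|$ by \eqref{sep}. If $l\notin I$, we use Lemma \ref{bounds}(c). In its first case $X_l\le C|\cL(k,l)w_l|\le Ce^{-cQ}$. In its second case $\|(k-l')\alpha\|\ge1/(2Q)$ by \eqref{cf1}, so $\|(k-l)\alpha\|\ge\frac12\|(k-l')\alpha\|$ and $X_l\le CX_{l'}$. Altogether $\cF(k)\le CqW+Ce^{-R}\cF(k)$, which proves \eqref{WF} and hence \eqref{twosided}.

\subsection{The case $L>\beta$}
For every $\epsilon>0$ and all $N$,
\[
\prod_{j=1}^N|2\sin\pi j\alpha|\ge c_\epsilon e^{-(\beta+\epsilon)N},\qquad\prod_{j=1}^N|2\sin\pi(j\alpha+\kappa)|\le C_\epsilon e^{\epsilon N}.
\]
The first bound \cite{HL} follows from the formal identity
\[
\sum_{N\ge0}\frac{\zeta^N}{(1-\omega)\cdots(1-\omega^N)}=\exp\sum_{j\ge1}\frac{\zeta^j}{j(1-\omega^j)},
\]
whose right side is analytic for $|\zeta|<e^{-\beta}$. The second follows from unique ergodicity; see \cite[Remark 2.1]{JY}. Inserting the $k$ missing sines into the denominator, we find for $j\ge0$
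\[
\frac{|g_j|}{\|(k+1+j)\alpha\|}\le C_\epsilon2^ke^{-(L-\epsilon)j}e^{(\beta+\epsilon)(k+1+j)}.
\]
With $2\epsilon<L-\beta$ this yields $\Lambda:=\sum_{l<0}|w_l|/\|(k-l)\alpha\|\le C^k$.

Now choose $n$ with $q\le C_1k<Q$. Since $L>\delta$, Lemma \ref{linear} shows that $\Phi-VU^I=O(e^{-cQ})$ on $I$ and $\Phi=O(e^{-cQ})$ off $I$. Compare \eqref{exact} for $s=0,1$ with \eqref{system}. For $C_1$ large we get
\[
\|\Phi(k)-VU^I(k)\|\le C|w_k|\Lambda e^{-cQ}\le e^{-k}\cF(k).
\]
Similarly, $\sum_{l<-C_1k/4}X_l\le C|w_k|\Lambda e^{-\gamma C_1k/4}\le|w_k|$. So \eqref{WF} holds with $R=k$, and \eqref{UW} completes the proof of Theorem \ref{main}. \qed

\subsection{The hierarchy}
Let $m\in\mathcal M_n$. Set $\ell_j=0$ for $j<n$ and $M_j=0$ for $j\le n$. From $q_{j+2}\ge2q_j$ and the bound on the digits we get, for all $j$,
\begin{equation}\label{partial}
M_j\le q_j/5,\qquad\|(m-M_j)\alpha\|\le1/(5q_j).
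\end{equation}
Comparing \eqref{exact} for $k=m$ and $k=0$ gives
\[
\sup_{s\ge0}|w_m^{-1}\phi(m+s)-\phi(s)|\le C\sum_{d\ge1}\xi_d,\qquad
\xi_d=\frac{|w_{-d}|}{\|d\alpha\|}\cdot\frac{\|m\alpha\|}{\|(m+d)\alpha\|}.
\]
Since $\|m\alpha\|\le1/(5q_n)$, each $\xi_d$ tends to $0$ as $n\to\infty$, uniformly in $m$. We claim that $\xi_d\le Cde^{-\gamma d/2}$. Note that $|w_{-d}|/\|d\alpha\|\le C|\cL(0,-d)|\le Ce^{-\gamma d}$.

Choose $j$ with $q_j\le4d<q_{j+1}$. Then $0<M_{j+1}+d<q_{j+1}/2$, so \eqref{cf1} and \eqref{partial} give
\[
\|(m+d)\alpha\|\ge\tfrac12\|(M_{j+1}+d)\alpha\| .
\]

\emph{Case 1: $q_j\nmid M_j+d$.} By \eqref{cf2}, $\|(m+d)\alpha\|\ge1/(16d)$, and the claim follows.

\emph{Case 2: $q_j\mid M_j+d$ and $j\le n$.} Here $M_{j+1}=\ell_jq_j$. By \eqref{partial} we have $\|(M_{j+1}+d)\alpha\|\ge(\ell_j+1)\sigma_j\ge\|m\alpha\|$, and the claim follows again.

\emph{Case 3: $q_j\mid M_j+d$ and $j>n$.} Now $0<M_j<q_j$, so $q_j\nmid d$ and $\|d\alpha\|\ge1/(8d)$. Also $\|(M_{j+1}+d)\alpha\|\ge\|(M_j+d)\alpha\|$ and $M_j+d\ge q_j$. By Lemma \ref{bounds}(d),
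\[
\xi_d\le Cd\,\frac{|\cL(M_j,-d)|}{|w_{M_j}|}\le Cd\,e^{-\gamma(M_j+d)+\gamma q_j/2}\le Cde^{-\gamma d/2}.
\]

Dominated convergence now proves Theorem \ref{hier} for $s\ge0$. The sequence $w_m^{-1}\phi(m+\cdot)$ solves the eigenvalue equation with phase $\theta+m\alpha$, which tends to $\theta$ modulo $1$. Finitely many steps of that equation extend the result to $s\ge-s_0$. \qed

\section{Proof of Lemma \ref{linear}}\label{Slinear}

By \eqref{H} and Lemma \ref{small}, $h_n\to h$ in $L^2$, and $u=e^{ih}$ solves \eqref{coh}. Let $\phi$ be the corresponding eigenfunction. In Lemma \ref{scale} we have $m_n=0$ and $A_n=\int e^{i(h-h_n)}\to1$. Define $\phi^*$ by
\[
\widehat{\phi^*}(x)=D(x)^{-1}e^{ih_{n+1}(x-\alpha/2)}=F^*(\e(x))\,G^*(\e(-x)).
\]
Applying \eqref{onemode} with $B_{n+1}=D(x+\frac\alpha2)^{-1}e^{ih_{n+1}}$ gives
\begin{equation}\label{approx}
\phi(k)=A_{n+1}\phi^*(k)+O(e^{-cQ}),\qquad|k|\le Q/3 .
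\end{equation}
By \eqref{star}, for all integers $k\le Q/3$,
\begin{equation}\label{trunc}
\begin{aligned}
\phi^*(k)&=\sum_{0\le j\le Q/2}f_{k+j}g_j+O(e^{-cQ}),\\
\phi^*(-k)&=\sum_{0\le j\le Q/2}g_{k+j}f_j+O(e^{-cQ}).
\end{aligned}
\end{equation}
Letting $n\to\infty$ and using $w\in\ell^2$, we obtain \eqref{series}.

Let $0\le k\le Q/4$ and $s\in\{0,1\}$. By \eqref{pf1} with $y=k\alpha$,
\begin{equation}\label{insert}
f_{k+s+j}=w_k\Big(a^{s+j}-\sum_{l<0}w_lf_{l+s+j}K((k-l)\alpha)\Big).
\end{equation}
Multiply by $g_j$ and sum over $j\le Q/2$. Only $l\ge-Q/2-1$ occur, so $|K((k-l)\alpha)|\le Q$. The terms with $l\notin I$ are negligible by \eqref{star}. Using \eqref{trunc} on both sides, we get
\[
\phi^*(k+s)+\sum_{l\in I}\cL(k,l)\phi^*(l+s)=w_ka^sG(a)+O(e^{-cQ}).
\]
For $-Q/4\le k<0$, \eqref{pf2} with $y=k\alpha$ gives
\[
g_{-k-1+s+j}=w_k\Big(a^{s+j}-\sum_{l\ge0}w_l\,g_{-l-1+s+j}K((k-l)\alpha)\Big).
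\]
Multiplying by $f_j$ and summing in the same way,
\[
\phi^*(k+1-s)+\sum_{l\in I}\cL(k,l)\phi^*(l+1-s)=w_ka^sF(a)+O(e^{-cQ}).
\]
Thus $(\phi^*(k),\phi^*(k+1))^T$ satisfies on $I$, up to $O(e^{-cQ})$, the system \eqref{system} with its right side multiplied by
\[
V=\begin{pmatrix}G(a)&aF(a)\\aG(a)&F(a)\end{pmatrix}.
\]
As the inverse of $1+\cL$ on $I$ is a contraction, this vector equals $VU^I(k)+O(e^{-cQ})$. Together with \eqref{approx} this gives the stated approximation. The series $T$ converges in the unit disc, so $\det V=(1-a^2)F(a)G(a)\ne0$ by \eqref{qbin}.

Finally let $L>\delta$. Lemma \ref{bounds}(d) gives the bound on $A_{n+1}-1$ and, through \eqref{series}, the decay of $\phi$. Multiply \eqref{insert}, which holds for all $k,s\ge0$, by $g_j$ and sum over all $j\ge0$. The double series converges absolutely by Lemma \ref{bounds}(d), and we obtain \eqref{exact}. \qed

\section{Proof of Lemma \ref{remove}}\label{Sremove}

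We use a periodic version of \cite[Lemmas 4.4, 4.5 and 4.7]{Bo}. For $N=I$ or $N=J$, let $Y_N(y)$ be the $2\times2$ matrix with columns
\begin{align*}
Y_N^+(y)&=e_1-\sum_{l\in N,\ l<0}w_lU^N(l)K(y-l\alpha),\\
Y_N^-(y)&=e_2-\sum_{l\in N,\ l\ge0}w_lU^N(l)K(y-l\alpha).
\end{align*}
It is meromorphic and $1$-periodic, is bounded as $|\operatorname{Im}y|\to\infty$, and tends to the identity at $+i\infty$. The system \eqref{system} says that, for $j\in N$,
\begin{equation}\label{value}
U^N(j)=w_jY_N^+(j\alpha)\quad(j\ge0),\qquad U^N(j)=w_jY_N^-(j\alpha)\quad(j<0).
\end{equation}
Hence the pole of $Y_N$ at $j\alpha$ disappears after multiplication on the right by
\[
\begin{pmatrix}1&w_j^2K(y-j\alpha)\\0&1\end{pmatrix}\quad(j\ge0),\qquad
\begin{pmatrix}1&0\\w_j^2K(y-j\alpha)&1\end{pmatrix}\quad(j<0).
\]
These factors have determinant $1$, so $\det Y_N\equiv1$ by Liouville's theorem. They do not depend on $N$, so $Z=Y_IY_J^{-1}$ is holomorphic at $j\alpha$ for every $j\in J$. The remaining poles of $Z$ are simple. Applying Liouville's theorem once more,
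\[
Z(y)=\mathrm{Id}-\sum_{l\in I\setminus J}K(y-l\alpha)\,w_lU^I(l)\,v_l^T\,Y_J(l\alpha)^{-1},
\]
where $v_l=e_1$ for $l<0$ and $v_l=e_2$ for $l\ge0$.

We have $\sum_{l\in N}|w_l|\,\|U^N(l)\|\le\|w\|_{\ell^2}^2$. Also, a $2\times2$ matrix of determinant $1$ has the same norm as its inverse. So \eqref{sep} gives first $\|Y_J(l\alpha)^{-1}\|\le Cq$ for $l\in I\setminus J$, and then $\|Z(k\alpha)^{\pm1}\|\le Cq^2$. By \eqref{value}, $U^I(k)=Z(k\alpha)U^J(k)$, and the lemma follows. \qed

\end{document}
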